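\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Ad}{\mathrm{Ad}^2}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title{Uniform subconvexity and reciprocity on average over the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke--Maa{\ss} cusp form of prime level $q$, primitive central character and spectral parameter of size $T$. We prove $L(1/2,f)\ll (qT^2)^{1/4-1/24+\varepsilon}$ for every such $f$, provided that $q$ avoids a set of primes with $O_\varepsilon(\log\log X)$ elements up to $X$. If $T\geq q^{1/2}$, no prime is excluded. The main step is to estimate the dual side of the reciprocity formula of Blomer and Khan on average over its level.
\end{abstract}

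\maketitle

\section{Introduction}

\subsection{Subconvexity}
Let $f$ be a Hecke--Maa{\ss} cusp form of prime level $q$, primitive central character $\chi$ and eigenvalue $1/4+t_f^2$. We write $T=1+|t_f|$ and $\mathcal C=qT^2$, so that convexity gives $L(1/2+i\tau,f)\ll_{\tau,\varepsilon}\mathcal C^{1/4+\varepsilon}$. Let $\vartheta\leq 7/64$ be an admissible exponent towards the Ramanujan--Selberg conjecture.

For forms of prime level and trivial central character, the amplified fourth moment saves $(1-2\vartheta)/24$ in the exponent of $q$ \cite{BK2}. The savings known for a primitive character are much smaller. Duke, Friedlander and Iwaniec \cite{DFI2} obtained $1/23041$, and Blomer, Harcos and Michel \cite{BHM} obtained $1/1889$. Blomer and Khan \cite[Theorem 1]{BK} proved
\[
L(1/2+i\tau,f)\ll_{\tau,\varepsilon}\mathcal C^{\varepsilon}\Big(q^{\frac14-\frac1{128}}T^{\frac12-\frac{1-2\vartheta}{20}}+q^{\frac18}T^{\frac12}\Big),
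\]
and Yang \cite{Ya} has recently reached $\mathcal C^{1/4-1/120+\varepsilon}$, for arbitrary levels and number fields. Here we obtain the saving $1/24$, with no loss from $\vartheta$, outside a doubly exponentially sparse set of levels.

\begin{theorem}\label{thm1}
For every $\varepsilon>0$ there is a set $\mathcal P$ of primes with
\[
\#\big(\mathcal P\cap[X,X^2]\big)\ll_\varepsilon 1\qquad(X\geq2)
\]
such that the following holds. If $q\notin\mathcal P$ is prime and $\tau\in\mathbb R$, then every Hecke--Maa{\ss} cusp form $f$ of level $q$ and primitive central character satisfies
\begin{equation}\label{main}
L(1/2+i\tau,f)\ll_{\tau,\varepsilon}\mathcal C^{\varepsilon}\Big(q^{\frac14-\frac1{24}}T^{\frac14}+q^{\frac3{16}}T^{\frac38}\Big).
\end{equation}
If $q\in\mathcal P$, then \eqref{main} holds for all but $O_\varepsilon(1)$ of the non-dihedral such forms.

More precisely, there is $K=K(\varepsilon)$ such that \eqref{main} holds unless both $T<q^{3/2}$ and $L(s,\Ad f)$ has a zero in the disc $|s-1|\leq K/\log\mathcal C$.
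\end{theorem}

The right hand side of \eqref{main} is always $\ll\mathcal C^{5/24+\varepsilon}$, and it has Burgess strength $\mathcal C^{3/16+\varepsilon}$ once $T\geq q^{1/6}$. Large $T$ are handled by the following bound, which has no exceptions.

\begin{theorem}\label{thm2}
For every prime $q$ and every Hecke--Maa{\ss} cusp form $f$ of level $q$ and primitive central character we have
\[
L(1/2+i\tau,f)\ll_{\tau,\varepsilon}\mathcal C^{\varepsilon}q^{1/4}T^{1/3}.
\]
In particular, $L(1/2+i\tau,f)\ll_{\tau,\varepsilon}\mathcal C^{5/24+\varepsilon}$ whenever $T\geq q^{1/2}$.
\end{theorem}

One would like to take $\mathcal P=\emptyset$, and we have not been able to do so. For an exceptional form with bounded $T$ we do not improve on \cite{Ya}. The obstruction is the familiar one that $\lambda_f(p)$ might be tiny for almost all small primes. This is sometimes excluded by hypothesis, as in \cite[Theorem 3]{DFI1}. We show instead that it is extremely rare, by an argument in the tradition of Linnik (cf.\ \cite{DK}).

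\subsection{Reciprocity on average}
Let $\mathcal B(q,\chi)$ be the set of Maa{\ss} newforms of level $q$ and character $\chi$. Let $\mathcal B^*(N)$ be the set of all newforms, Maa{\ss} or holomorphic, of level $N$ and trivial character. The reciprocity formula of \cite{BK} says roughly that
\begin{equation}\label{proto}
\sum_{f\in\mathcal B(q,\chi)}|L(\tfrac12,f)|^4\lambda_f(\ell)\ \approx\ \frac{q}{\ell^{1/2}}+\frac{q^{1/2}}{\ell^{1/2}}\sum_{g\in\mathcal B^*(\ell)}L(\tfrac12,g)^3L(\tfrac12,g\times\bar\chi).
\end{equation}
In \cite{BK} and \cite{Ya} the last factor is estimated by a bound of Burgess type. We use no subconvexity for $L(1/2,g\times\bar\chi)$. Instead we exploit that an amplifier produces many levels $\ell$, whose newforms are almost orthogonal to one another. This orthogonality comes from Young's large sieve for rational numbers \cite{Yo}.

To state the outcome, fix a large integer $A$, let $T\geq1$, and put
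\begin{equation}\label{defh}
h(t)=e^{-2(t/T)^2}\prod_{n=1}^{A+2}\ \prod_{\nu\in\{-1,0,1\}}\Big(\frac{t^2+(n-\frac12+i\nu\tau)^2}{T^2}\Big)^5 .
\end{equation}
This variant of the test function in \cite{BK} is positive on $\mathbb R\cup[-i\vartheta,i\vartheta]$, and $h(t)\asymp1$ there if $1+|t|=T$. Let $\epsilon_f=\pm1$ be the parity of $f$, and define
\[
\omega_f=\Big(1-\frac{\overline{\lambda_f(q)}}{q^{1/2-i\tau}}\Big)\Big(\frac{\cosh\pi t_f-i\sinh\pi\tau}{\cosh\pi t_f+i\sinh\pi\tau}\Big)^{(1-\epsilon_f)/2},
\]
\[
\mathcal S(\ell)=\sum_{f\in\mathcal B(q,\chi)}\omega_f\,\overline{\lambda_f(\ell)}\,\frac{|L(1/2+i\tau,f)|^4}{L(1,\Ad f)}\,h(t_f).
\]

\begin{theorem}\label{thm3}
For every prime $q$, every even primitive character $\chi$ modulo $q$ and all $Q,T\geq1$ we have
\[
\frac1Q\sum_{\substack{\ell\leq Q\\(\ell,q)=1}}|\mathcal S(\ell)|\ll_{\tau,\varepsilon}(qTQ)^\varepsilon\Big(\frac{qT^2}{Q^{1/2}}+\frac{qT}{Q^{1/4}}+q^{1/2}TQ^{1/2}\Big).
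\]
\end{theorem}

For bounded $T$ this saves a power for $q^\delta\leq Q\leq q^{1-\delta}$. The pointwise bound of \cite[Theorem 3]{BK} does so for $q^\delta\leq\ell\leq q^{1/6-\delta}$.

\subsection{Heuristics}
Let $T=1$. There are about $Q^2$ newforms $g$ of level $\ell\asymp Q$ with bounded archimedean parameter. The Dirichlet polynomials for $L(1/2,g)^3$ and $L(1/2,g\times\bar\chi)$ have lengths $Q^{3/2}$ and $qQ^{1/2}$. By Cauchy--Schwarz and a sharp large sieve, the last term in \eqref{proto} is on average at most
\[
q^{1/2}Q^{-3/2}\cdot Q\cdot(Q^2+qQ^{1/2})^{1/2}\asymp (qQ)^{1/2}+qQ^{-1/4}.
\]
At $Q=q^{2/3}$ this is $q^{5/6}$, which gives the exponent $5/24$.

The gain depends on averaging over essentially all levels. The classical amplifier based on $\lambda_f(p)^2-\lambda_f(p^2)=\chi(p)$ may produce only square levels (cf.\ the discussion in \cite{Ya}), and these are too sparse. This is the source of the set $\mathcal P$.

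\subsection{Notation}
Implied constants may depend on $\tau$, on $\varepsilon$ and on the fixed constants $A,B,\eta$. We write $F\lle G$ if $F\ll \mathcal Z^\varepsilon G$ for all $\varepsilon>0$, where $\mathcal Z$ is the product of the size parameters ($q,T,\ell,Q,R,N,\ldots$) of the statement at hand. For a Maa{\ss} form $g$ we put $\kappa_g=1+|t_g|$ and $\theta_g=|\Im t_g|$. For holomorphic $g$, $\kappa_g$ is the weight and $\theta_g=0$. The conductor of a Dirichlet character $\psi$ is $c_\psi$, and $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$. We use freely the standard upper and lower bounds for $L(1,\Ad g)$ and the lower bound for $L(1+it,\psi)$. References to \cite{BK} follow the numbering of the arXiv version.

\section{The reciprocity formula}\label{secrec}

We record what we need from \cite{BK}. Let
\[
s=\tfrac12+i\tau,\qquad w=\tfrac12-i\tau,\qquad s'=\tfrac12,\qquad w'=\tfrac12-2i\tau,
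\]
and put $h^*(t)=h(t)\prod_\pm\Gamma_{\mathbb R}(s\pm it)/\Gamma_{\mathbb R}(w\pm it)$. The zeros of $h$ absorb the poles of the numerator in $|\Im t|\leq A+1$. Hence $h^*$ is $T$-admissible in the sense of \cite[(1.3)]{BK}, and it vanishes to order at least four at $\pm i(\frac12\pm i\tau)$.

We apply \cite[Theorem 2]{BK} to $h^*$ and the minimal Eisenstein series on ${\rm GL}(3)$. For $(\ell,q)=1$ it reads
\begin{equation}\label{rec}
\mathcal N_\ell=\mathcal G_\ell+c\,q^{1/2}\sum(\mathcal M_\ell-\mathcal M_{q\ell}),\qquad |c|=1.
\end{equation}
The sum is over four choices of signs, which we suppress. The terms are as follows.

\smallskip
(a) By the functional equation of $L(s,f)$, as in \cite[Section 7]{BK}, we have up to a constant of modulus one
\begin{equation}\label{N}
\mathcal N_\ell=\ell^{-w}\sum_{ab=\ell}\frac{\mu(b)\bar\chi(b)}{b^w}\big(\mathcal S(a)+\mathcal E(a)\big),
\end{equation}
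where the continuous spectrum contributes
\[
\mathcal E(\ell)=\sum_\pm\int_{\mathbb R}F_\pm(t)h(t)\sum_{ab=\ell}\bar\chi(a)(a/b)^{\pm it}\,dt .
\]
The function $F_\pm$ does not depend on $\ell$. Apart from bounded factors and values on the line $\Re s=1$ in the denominator, it is a product of four values of $\zeta$ and four values of $L(\cdot,\chi)$ or $L(\cdot,\bar\chi)$ on the critical line. The Weyl bound of Petrow and Young \cite{PY} gives
\begin{equation}\label{F}
F_\pm(t)\ll\big(q(1+|t|)\big)^{2/3+\varepsilon}\sum_{\nu=\pm1}|\zeta(\tfrac12+it+i\nu\tau)|^4 .
\end{equation}

(b) The main term satisfies $\mathcal G_\ell\lle qT^2\ell^{-1}$.

\smallskip
(c) By \cite[(1.10), (1.11)]{BK}, for $N\in\{\ell,q\ell\}$ we have
\begin{equation}\label{M}
\begin{split}
\mathcal M_N\lle{}&\frac1N\sum_{N_0\mid N}\sum_{g\in\mathcal B^*(N_0)}\big|L(\tfrac12,g)^3L(w',g\times\bar\chi)\tilde h(g)\big|\,\kappa_g^\varepsilon\\
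&+\frac1N\sum_{c_\psi^2\mid N}(qc_\psi)^{1/2}\int_{\mathbb R}|L(\tfrac12+it,\psi)|^6\,|\tilde h(t)|\,(1+|t|)^{1/2+\varepsilon}dt .
\end{split}
\end{equation}
Here $\psi$ runs over primitive characters, and we have inserted the convexity bound for $L(w'+it,\bar\chi\psi)L(w'-it,\bar\chi\bar\psi)$. The weight $\tilde h$ is an integral transform of $h^*$, recalled in Section \ref{secshort}, and $\tilde h(g)$ is its value at the spectral parameter or weight of $g$.

\smallskip
(d) If $A$ is large in terms of $B$, then \cite[Lemmas 2 and 8]{BK} give
\begin{equation}\label{weights}
\tilde h(g)\lle T^{1+2\theta_g}\kappa_g^{-B},\qquad \tilde h(t)\lle T(1+|t|)^{-B}\quad(t\in\mathbb R).
\end{equation}

\smallskip
The factors $\omega_f$ do not destroy positivity. There is $\xi=\xi(q,\tau)$ of modulus one such that
\begin{equation}\label{pos}
\Re(\xi\omega_f)\gg1
\end{equation}
for all $f$ outside a finite set of forms depending only on $\tau$. Indeed, the second factor of $\omega_f$ lies on an arc of the unit circle that depends only on $\tau$ and has length less than $\pi$. The first factor is within $q^{-1/2}$ of $1$. This gives \eqref{pos} for all $f$ if $q\geq q_0(\tau)$. For $q<q_0(\tau)$ we take $\xi=1$ and note that the second factor tends to $1$ as $t_f\to\infty$.

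\section{Versions of the large sieve}

Throughout this section $k\in\{1,q\}$ and $R,N,U,X\geq1$. We start from Young's theorem.

\begin{lemma}\label{young}
Let $\psi$ run over the products of a primitive character of conductor $r\leq R$, $(r,k)=1$, with an arbitrary character modulo $k$. For all complex $\beta(\psi)$ we have
\[
\sum_{\substack{ab\leq N\\(a,b)=1}}\Big|\sum_\psi\beta(\psi)\psi(a)\bar\psi(b)\Big|^2\lle(kR^2+N)\sum_\psi|\beta(\psi)|^2 .
\]
\end{lemma}

\textbf{Proof.} The dual inequality is \cite[Theorem 1.1]{Yo} with $T=1$, except that there the ranges are dyadic and a factor $(a/b)^{it}$ is included and integrated over $1/2\leq t\leq1$. The integral is removed by $|G(1)|^2\ll\int_{1/2}^1(|G|^2+|G'|^2)$, since differentiation multiplies the coefficients by $O(\log 2N)$. \qed

\medskip
Let $\mathbb P(n)$ be the projective line over $\mathbb Z/n\mathbb Z$, and let $\|\phi\|^2$ be the mean of $|\phi|^2$ over $\mathbb P(n)$. We call $\phi:\mathbb P(n)\to\mathbb C$ \emph{new} if for each prime $p\mid n$ it sums to zero on every fibre of $\mathbb P(n)\to\mathbb P(n/p)$.

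\begin{lemma}\label{proj}
For $\ell\leq R$, $(\ell,k)=1$, let $\phi_\ell$ be a new function on $\mathbb P(k\ell)$. Then
\[
\sum_{\substack{c,d\in\mathbb Z,\ (c,d)=1\\|cd|\leq N}}\Big|\sum_\ell\phi_\ell(c:d)\Big|^2\lle(kR^2+N)\sum_\ell\|\phi_\ell\|^2 .
\]
\end{lemma}

\textbf{Proof.} The four pairs with $cd=0$ are handled by Cauchy--Schwarz, since $\sum_\ell|\mathbb P(k\ell)|\lle kR^2$. By symmetry we may then assume $c,d>0$.

Fix $n=k\ell$. For a factorization $n=n_0n_1n_2$, let $O(n_1,n_2)$ be the set of points $(c:d)\in\mathbb P(n)$ with $(c,n)=n_1$ and $(d,n)=n_2$. It is empty unless $(n_1,n_2)=1$, in which case $x=(c/n_1)\overline{(d/n_2)}$ identifies it with $(\mathbb Z/n_0\mathbb Z)^*$. Expanding into characters on each of these sets, we get
\begin{equation}\label{expand}
\phi_\ell(c:d)=\sum_{\substack{n_0n_1n_2=n\\n_1\mid c,\ n_2\mid d}}\ \sum_{\psi\ ({\rm mod}\ n_0)}\beta_{n_1,n_2}(\psi)\,\psi(c/n_1)\bar\psi(d/n_2),
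\end{equation}
where $\beta_{n_1,n_2}=0$ if $(n_1,n_2)>1$. Note that the character values vanish unless $(c:d)\in O(n_1,n_2)$. By Parseval,
\begin{equation}\label{pars}
\sum_\psi|\beta_{n_1,n_2}(\psi)|^2\leq\frac{|\mathbb P(n)|}{\varphi(n_0)}\|\phi_\ell\|^2\lle n_1n_2\|\phi_\ell\|^2 .
\end{equation}

We show that imprimitive characters have smaller coefficients. Suppose that $\psi$ is induced by $\psi'$ modulo $n_0/p$. Consider the fibre of $\mathbb P(n)\to\mathbb P(n/p)$ through the point of $O(n_1,n_2)$ with coordinate $x$. It meets $O(n_1,n_2)$ in the points whose coordinate is congruent to $x$ modulo $n_0/p$. If $p^2\mid n_0$, it has no other points, so $\beta_{n_1,n_2}(\psi)=0$. If $p\,\|\,n_0$, its other points are the point $\bar px$ of $O(pn_1,n_2)$ and the point $px$ of $O(n_1,pn_2)$, whenever these sets are non-empty. Therefore
\[
(p-1)\beta_{n_1,n_2}(\psi)=-\bar\psi'(p)\beta_{pn_1,n_2}(\psi')-\psi'(p)\beta_{n_1,pn_2}(\psi').
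\]

Let $m=m(\psi)$ be the largest divisor of $n_0/c_\psi$ coprime to $k$, and let $\psi^*$ modulo $n_0/m$ induce $\psi$. If $\beta_{n_1,n_2}(\psi)\neq0$, then $m$ is squarefree and coprime to $n_0/m$, and iteration gives
\[
|\beta_{n_1,n_2}(\psi)|\leq\frac1{\varphi(m)}\sum_{m_1m_2=m}|\beta_{m_1n_1,m_2n_2}(\psi^*)| .
\]
Applying \eqref{pars} to the right hand side, we obtain
\begin{equation}\label{imprim}
\sum_{\psi:\ m(\psi)=m}|\beta_{n_1,n_2}(\psi)|^2\lle\frac{n_1n_2}{m}\|\phi_\ell\|^2 .
\end{equation}

Now sum \eqref{expand} over $\ell$ and write $c=n_1a$, $d=n_2b$. The product $\psi(a)\bar\psi(b)$ equals $\psi^*(a)\bar\psi^*(b)$ if $(ab,m)=1$ and vanishes otherwise. We apply Cauchy--Schwarz to the sums over $n_1\mid c$ and $n_2\mid d$, and with weights $1/m$ to the sum over $m\leq R$. The quantity to be estimated is then
\[
\lle\sum_{n_1,n_2,m}m\sum_{\substack{ab\leq N/(n_1n_2)\\(a,b)=1}}\Big|\sum_{\psi^*}\beta_{n_1,n_2}(\psi)\psi^*(a)\bar\psi^*(b)\Big|^2 .
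\]
For fixed $n_1,n_2,m$, the character $\psi^*$ determines $\ell$ and $\psi$. It is the product of a character modulo $k_0=k/(k,n_1n_2)$ and a primitive character of conductor $r$, where $(r,k)=1$, $r\leq R$ and $k_0r\leq kR/(n_1n_2)$. By Lemma \ref{young}, the sum over $a,b$ is
\[
\lle\frac{kR^2+N}{n_1n_2}\sum_{\psi^*}|\beta_{n_1,n_2}(\psi)|^2 .
\]
The lemma follows from \eqref{imprim} and the divisor bound, because $n_1n_2m\mid k\ell$. \qed

\medskip
We transfer this to cusp forms by the classical device of covering a horizontal strip with fundamental domains. Let $\mathcal F=\mathcal F_k(R,U)$ be the set of $g\in\mathcal B^*(k\ell)$ with $\ell\leq R$, $(\ell,q)=1$ and $\kappa_g\leq U$. Weights of the shape $X^{2\theta_g}$ go back to Deshouillers and Iwaniec \cite{DI}, who also averaged the exceptional spectrum over the level. See \cite{Pa} for recent work in that direction.

\begin{lemma}\label{sieve}
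For all complex $a_n$ we have
\[
\sum_{g\in\mathcal F}X^{2\theta_g}\Big|\sum_{n\leq N}a_n\lambda_g(n)\Big|^2\lle U^{O(1)}(kR^2+NX)\sum_{n\leq N}|a_n|^2 .
\]
\end{lemma}

\textbf{Proof.} We treat one weight at a time. Holomorphic forms are multiplied by $y^{\kappa_g/2}$, so that $|g|$ is invariant and the slash operators are unitary. We normalize $g$ of level $k\ell$ by $\int_{\Gamma_0(k\ell)\backslash\mathbb H}|g|^2d\mu=|\mathbb P(k\ell)|$. For $n\geq1$ its $n$-th Fourier term is $\rho_g\lambda_g(n)n^{-1/2}W_g(ny)e(nx)$, where
\[
W_g(u)=(u\cosh\pi t_g)^{1/2}K_{it_g}(2\pi u)\qquad\text{or}\qquad W_g(u)=\frac{(4\pi u)^{\kappa_g/2}e^{-2\pi u}}{\Gamma(\kappa_g)^{1/2}}.
\]
Rankin--Selberg theory gives $|\rho_g|^{-1}\lle1$; see \cite[Section 2]{BK}.

Let $\Phi=\sum_gb_gg=\sum_\ell\Phi_\ell$, where $\Phi_\ell$ collects the forms of level $k\ell$. The bottom row $(c,d)$ of $\gamma$ identifies $\Gamma_0(k\ell)\backslash{\rm SL}_2(\mathbb Z)$ with $\mathbb P(k\ell)$. For fixed $z$, the function $\phi_{\ell,z}(c:d)=(\Phi_\ell|\gamma)(z)$ is new, because the trace of a newform to a lower level vanishes. If $\mathfrak D$ is the standard fundamental domain for ${\rm SL}_2(\mathbb Z)$, then orthogonality within each level gives
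\[
\sum_\ell\int_{\mathfrak D}\|\phi_{\ell,z}\|^2d\mu(z)=\sum_g|b_g|^2 .
\]

For $z\in\mathfrak D$ we have $|cz+d|^2\geq2|cd||z|-|cd|\geq|cd|\,\Im z$. Hence $\Im\gamma z\geq Y$ implies $|cd|\leq1/Y$. Unfolding and applying Lemma \ref{proj} for each $z$, we obtain for $Y\leq1$
\[
\int_Y^\infty\!\!\int_0^1|\Phi|^2\frac{dx\,dy}{y^2}\leq\int_{\mathfrak D}\sum_{\substack{(c,d)=1\\|cd|\leq1/Y}}\Big|\sum_\ell\phi_{\ell,z}(c:d)\Big|^2d\mu(z)\lle\Big(kR^2+\frac1Y\Big)\sum_g|b_g|^2 .
\]
Take $Y=1/(NZ)$ with $Z\geq1$, apply Parseval in $x$, and substitute $u=ny$. This gives
\[
\sum_{n\leq N}\int_{1/Z}^\infty\Big|\sum_gb_g\rho_g\lambda_g(n)W_g(u)\Big|^2\frac{du}{u^2}\lle(kR^2+NZ)\sum_g|b_g|^2 .
\]
By duality, for every $V\in L^2([1/Z,\infty),u^{-2}du)$ we have
\[
\sum_g|\langle W_g,V\rangle|^2\Big|\sum_{n\leq N}a_n\lambda_g(n)\Big|^2\lle(kR^2+NZ)\|V\|^2\sum_{n\leq N}|a_n|^2 .
\]
It remains to choose $Z$ and $V$.

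For holomorphic forms of a given weight, take $Z=1$ and $V=W_g$. Then $\langle W_g,V\rangle=\|V\|^2\gg1/U$.

For Maa{\ss} forms with $t_g\in\mathbb R$, the Mellin transform of $W_g$ is
\[
\tfrac14(\cosh\pi t_g)^{1/2}\,\Gamma_{\mathbb R}(v+\tfrac12+it_g)\Gamma_{\mathbb R}(v+\tfrac12-it_g).
\]
Stirling's formula gives $\int_0^\infty W_g(u)\,du\gg1$. Mellin inversion on $\Re v=0$ and $\Re v=2$ gives $W_g(u)\ll\min(U,U^3u^{-2})$. Let $Z$ be a large constant times $U^3$, and let $V(u)=u^2$ on $[1/Z,Z]$ and $V=0$ elsewhere. Then $\langle W_g,V\rangle\gg1$ and $\|V\|\ll U^{O(1)}$.

For exceptional forms, take $Z=X$ and $V(u)=u^{1/2}$ on $[1/X,2/X]$, so that $\|V\|\asymp1$. Restricting $K_\theta(x)=\int_0^\infty e^{-x\cosh v}\cosh(\theta v)\,dv$ to $\log X\leq v\leq1+\log X$, we see that $\langle W_g,V\rangle\gg X^{\theta_g}$. \qed

\begin{lemma}\label{moments}
For fixed integers $a,b\geq0$ we have
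\[
\sum_{g\in\mathcal F}X^{2\theta_g}\big|L(\tfrac12,g)^aL(w',g\times\bar\chi)^b\big|^2\lle U^{O(1)}\big(kR^2+X(kR)^{a/2}(q^2R)^{b/2}\big).
\]
\end{lemma}

\textbf{Proof.} Call $\sum_{n\leq N}a_n\lambda_g(n)$ a standard polynomial of length $N$ if the $a_n$ are independent of $g$ and $a_n\lle n^{-1/2}$. If $g$ has level $k\ell$, then $g\times\bar\chi$ has conductor $q^2\ell$. We truncate the approximate functional equation \cite[Theorem 5.3]{IK} and then move the contour defining its weight function to real part $\varepsilon$. This bounds $|L(1/2,g)|$ and $|L(w',g\times\bar\chi)|$ by averages, independent of $g$, of absolute values of standard polynomials. Their lengths are $\lle U(kR)^{1/2}$ and $\lle UqR^{1/2}$ respectively.

By the Hecke relations, the product of two standard polynomials of lengths $N_1,N_2$ equals $\sum_{d\leq N_1,\,(d,k\ell)=1}d^{-1}P_d(g)$, where each $P_d$ is standard of length $N_1N_2$. After taking absolute values we may drop the condition $(d,k\ell)=1$. We repeat this for each factor and apply Minkowski's inequality and Lemma \ref{sieve}. \qed

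\section{Proof of Theorem \ref{thm3}}

All sums over $\ell$ are restricted to $(\ell,q)=1$. M\"obius inversion in \eqref{N} gives $|\mathcal S(\ell)+\mathcal E(\ell)|\leq\sum_{ab=\ell}(a/b)^{1/2}|\mathcal N_a|$. By \eqref{rec} and (b), it follows that
\begin{equation}\label{start}
\sum_{\ell\leq Q}|\mathcal S(\ell)|\lle\sum_{\ell\leq Q}|\mathcal E(\ell)|+Q^{1/2}qT^2+(qQ)^{1/2}\sum_{\ell\leq Q}\big(|\mathcal M_\ell|+|\mathcal M_{q\ell}|\big).
\end{equation}

\subsection{The continuous spectrum of level $q$}
We have $\sum_{\ell\leq Q}|\mathcal E(\ell)|=\sum_\pm\int F_\pm(t)h(t)D(\pm t)\,dt$ for a polynomial
\[
D(t)=\sum_{\substack{ab\leq Q\\(a,b)=1}}c_{a,b}(a/b)^{it},\qquad|c_{a,b}|\leq(Q/ab)^{1/2}.
\]
The frequencies $\log(a/b)$ are spaced by $\gg1/Q$. The mean value theorem for Dirichlet polynomials therefore gives $\int|D|^2h\lle(T+Q)Q$. By \eqref{F}, the fourth moment of $\zeta$ and the Weyl bound, we have $\int|F_\pm|^2h\lle(qT)^{4/3}T^{5/3}$. Hence
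\[
\frac1Q\sum_{\ell\leq Q}|\mathcal E(\ell)|\lle\frac{q^{2/3}T^2}{Q^{1/2}}+q^{2/3}T^{3/2}.
\]
This is admissible, since the first and third terms in Theorem \ref{thm3} have geometric mean $q^{3/4}T^{3/2}$.

\subsection{The dual moments}
In view of \eqref{start}, it remains to show that
\begin{equation}\label{dual}
\sum_{\ell\leq Q}\big(|\mathcal M_\ell|+|\mathcal M_{q\ell}|\big)\lle T\big(Q+q^{1/2}Q^{1/4}+q^{1/2}T\big).
\end{equation}
We insert \eqref{M} and \eqref{weights}. For a given newform of level $N_0$, the factors $1/N$ add up to $\lle1/N_0$. After a dyadic decomposition, with $B$ sufficiently large, it suffices for the cuspidal part to prove that
\[
\mathcal D_k:=\sum_{g\in\mathcal F_k(R,U)}T^{2\theta_g}\big|L(\tfrac12,g)^3L(w',g\times\bar\chi)\big|\lle U^{O(1)}kR\,\big(R^2+qR^{1/2}+qT^2\big)^{1/2}.
\]
We apply Cauchy--Schwarz and use Lemma \ref{moments} twice, with two values of $X$ whose product is at least $T^2$.

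For $k=1$ we take $(a,b,X)=(3,0,R^{1/2})$ and $(0,1,1+T^2R^{-1/2})$. This gives
\[
\mathcal D_1^2\lle U^{O(1)}R^2\big(R^2+qR^{1/2}+qT^2\big).
\]
For $k=q$ we take $(a,b,X)=(2,0,R)$ and $(1,1,1+T^2/R)$. This gives
\[
\mathcal D_q^2\lle U^{O(1)}qR^2\big(qR^2+q^{3/2}R+q^{3/2}T^2\big)\ll U^{O(1)}(qR)^2(R^2+qT^2).
\]
Both bounds are as required.

In the second line of \eqref{M} we have $c_\psi\leq Q^{1/2}$, and the factors $1/N$ add up to $\lle c_\psi^{-2}$. The classical large sieve gives
\[
\sum_{c_\psi\leq C}|L(\tfrac12+it,\psi)|^6\lle C^2(1+|t|)^{O(1)}.
\]
So this part contributes $\lle Tq^{1/2}Q^{1/4}$ to \eqref{dual}. The proof of Theorem \ref{thm3} is complete. \qed

\section{Short spectral intervals}\label{secshort}

We prove Theorem \ref{thm2} by a fourth moment over an interval of length about $T^{1/3}$, as Jutila \cite{Ju} did for level one. By convexity we may assume that $T$ is large. Fix a small $\eta>0$ and put
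\[
\Delta=T^{1/3+\eta},\qquad J=T/\Delta,\qquad\text{so that}\quad J^3/T^2=T^{-3\eta}.
\]
In this section both $h$ and $h^*$ are multiplied by $\sum_\pm e^{-(t\pm T)^2/\Delta^2}$. For each fixed $T$ the new $h^*$ is admissible, with constants depending on $T$. Hence the identity \eqref{rec} and the statements (a) and (c) remain valid, but (b) and (d) must be reconsidered. We choose constants $B,M,B_1,A$ in this order, with $B$ odd, each large in terms of $\eta$ and its predecessors.

\subsection{The transforms}
Let
\[
H(x)=\int_{\mathbb R}4\cosh(\pi t)K_{2it}(4\pi x)h_0(t)\,dt,\qquad h_0(t)=\frac{h^*(t)\,t\tanh\pi t}{2\pi^2},
\]
and let $\widehat H$ be its Mellin transform. By \cite[Section 6 and Lemma 2]{BK},
\begin{equation}\label{trafo}
\tilde h(t)=\int_{(\varepsilon)}\widehat{\mathcal J}(u,t)\mathcal H(-u)\frac{du}{2\pi i},
\end{equation}
where $\mathcal H$ is the meromorphic continuation, from large $\Re u$, of
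\[
\mathcal H(u)=G_1(w'+\tfrac u2)\int\widehat H(1+w'-3s'-u+2z)\,G_3(s'+\tfrac u2-z)\,G_1(z)\frac{dz}{2\pi i}.
\]
The contour follows $\Re z=-3/2$, except that it passes to the right of $0$ and $-1$. Each $G_1(z)$ is one of the functions $\Gamma(z)(2\pi)^{-z}e^{\pm i\pi z/2}$. The function $G_3(z)$ has poles only at non-positive integers, and away from them it is $\ll(1+|z|)^{3\Re z-3/2}$ in vertical strips. Finally $\widehat{\mathcal J}(u,t)$ is $(2\pi)^{-u}\Gamma(\frac u2+it)\Gamma(\frac u2-it)$ times $\cos(\pi u/2)$ or $\cosh\pi t$. For holomorphic forms of weight $\kappa$ it is replaced by $i^\kappa\pi(2\pi)^{-u}\Gamma(\frac{\kappa-1+u}2)/\Gamma(\frac{\kappa+1-u}2)$.

\begin{lemma}\label{mellin}
For $|\Re u|\leq B_1$ we have $\widehat H(u)\ll\Delta T^{\Re u}(1+|u|/J)^{-B_1}$.
\end{lemma}

\textbf{Proof.} Call a function negligible if it and its first $B_1$ derivatives are $\ll T^{-10B_1}\min(x,1/x)^{2B_1}$. For $x\leq1$, $H$ is negligible by Range I in the proof of \cite[Lemma 1]{BK}, which uses only the size and the zeros of the test function. For $x\geq T$ it is negligible by the exponential decay of the $K$-Bessel function.

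For $1\leq x\leq T$ we use
\[
H(x)=2\int_{\mathbb R}e(2x\sinh v)\check h_0(v)\,dv,\qquad\check h_0(v)=\int_{\mathbb R}h_0(t)e^{2itv}dt .
\]
For all $j,j'$ we have $h_0^{(j)}(t)\ll T\Delta^{-j}(1+||t|-T|/\Delta)^{-j'}$. Thus $\check h_0(v)\ll T\Delta(1+\Delta|v|)^{-j}$, and a contour shift gives $\check h_0(v)\ll T^2e^{-A|v|}$. So the range $|v|>T^{\eta/2}/\Delta$ is negligible.

In the remaining range $xv^3\ll T^{-\eta}$, and we expand $e(2x(\sinh v-v))$ into a Taylor series. By Fourier inversion, $H(x)$ is, up to a negligible function, a finite linear combination of terms $x^\beta h_0^{(\alpha)}(2\pi x)$ with $\alpha\geq3\beta$. Since $x\leq\Delta^3$, we obtain
\[
\int_0^\infty|H^{(j)}(x)|\,x^{\Re u+j-1}dx\ll\Delta T^{\Re u}J^j\qquad(0\leq j\leq B_1).
\]
Integration by parts completes the proof. \qed

\begin{lemma}\label{short}
We have
\begin{align*}
\tilde h(t)&\lle\Delta|t|^{-1/2}(1+|t|/J)^{-9}&&(t\in\mathbb R,\ |t|\geq1),\\
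\tilde h(t)&\lle\Delta T^{2|\Im t|}&&(|t|\leq1,\ |\Im t|\leq\tfrac12+\varepsilon),\\
\tilde h(g)&\lle\Delta\kappa_g^{-9}&&(g\text{ holomorphic}).
\end{align*}
In the second bound, $\tilde h(t)$ is to be multiplied by the linear factors removing its poles at $\pm is'$ and $\pm iw'$. The bounds persist, up to a factor $T^{O(\varepsilon)}$, if $s'$ and $w'$ are moved by $O(\varepsilon)$.
\end{lemma}

\textbf{Proof.} We first claim that for $-3/2\leq\Re u\leq B$, away from the poles $u=-2s'$ and $u=-2w'$,
\begin{equation}\label{Hbound}
\mathcal H(u)\lle\Delta\Big(\frac{(1+|u|)^2}T\Big)^{\Re u}\Big(1+\frac{|u|}J\Big)^{-10B}.
\end{equation}
Shift the $z$-contour to $\Re z=-M-1/2$. By Lemma \ref{mellin}, the residue at $z=-j$ contributes
\[
\lle\Delta\Big(\frac{(1+|u|)^2}T\Big)^{\Re u}\Big(\frac{(1+|u|)^3}{T^2}\Big)^j\Big(1+\frac{|u|}J\Big)^{-B_1},
\]
which is admissible since $J^3\leq T^2$. On the new line we have $G_1(z)\ll|z|^{-M-1}$, and the product of $\widehat H$ and $G_3$ is
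\[
\lle\Delta(J^3/T^2)^{M-1}(1+|u-2z|/J)^{-M}.
\]
So the remaining integral is admissible too, and \eqref{Hbound} follows.

For real $|t|\geq1$ we shift the contour in \eqref{trafo} to $\Re u=-B$. The residues at $u=-2n\pm2it$, $0\leq n<B/2$, are
\[
\ll|t|^{-n-1/2}|\mathcal H(2n\mp2it)|\lle\Delta|t|^{-1/2}(|t|^3/T^2)^n(1+|t|/J)^{-10B}.
\]
On the new line $\widehat{\mathcal J}(u,t)\ll(|u|+|t|)^{-B/2}$, so the remaining integral is
\[
\lle\Delta J^{11}(J^{3/2}/T)^B|t|^{-10}\ll|t|^{-10}.
\]
For holomorphic forms of weight $\kappa>B+1$ the same shift crosses no poles and gives $O(\kappa^{-10})$.

For $|t|\leq1$ we use the line $\Re u=2|\Im t|+\varepsilon$, and for $\kappa\leq B+1$ the line $\Re u=\varepsilon$. There $\widehat{\mathcal J}\ll(1+|u|)^{\Re u-1}$, and \eqref{Hbound} gives the stated bounds. If $|\Im t|$ is close to $1/2$, this shift may cross $u=2s'$ and $u=2w'$. The residues there produce the poles of $\tilde h$, and they are bounded by \eqref{Hbound} on small circles. \qed

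\subsection{Proof of Theorem \ref{thm2}}
We use \eqref{rec} with $\ell=1$. In the estimation of $\mathcal G_1$ in \cite[Section 6]{BK}, the test function enters at two places: through $\widehat H(u)$ near $u=2-2s$, and through $\tilde h(t)$, with its poles removed, near $t=\pm i(s'-1)$. Both are bounded there by $T^{2+\varepsilon}$. Lemmas \ref{mellin} and \ref{short} replace this by $\Delta T^{1+\varepsilon}$, so that $\mathcal G_1\lle q\Delta T$.

The spectral large sieve for a fixed level \cite{DI} gives, for $k\in\{1,q\}$,
\[
\sum_{\substack{g\in\mathcal B^*(k)\\\kappa_g\leq U}}L(\tfrac12,g)^4\lle kU^2,\qquad\sum_{\substack{g\in\mathcal B^*(k)\\\kappa_g\leq U}}|L(w',g\times\bar\chi)|^4\lle q^2U^2 .
\]
We also have $\int_{-U}^U|\zeta(1/2+it)|^6dt\lle U^{3/2}$. By \eqref{M}, H\"older's inequality and Lemma \ref{short},
\[
\mathcal M_1,\ \mathcal M_q\lle q^{1/2}\Delta\big(J^{3/2}+T^{2\vartheta}\big)\ll q^{1/2}\Delta T .
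\]
Iwaniec's bound $\int_T^{T+T^{2/3}}|\zeta(1/2+it)|^4dt\lle T^{2/3}$ \cite{Iw} and \eqref{F} give $\mathcal E(1)\lle q^{2/3}T^{4/3}$.

Altogether $\mathcal S(1)\lle qT^{4/3+\eta}$. The finitely many forms excluded from \eqref{pos} contribute $O(1)$, and among the others we may drop all but one. Since $\eta$ is arbitrary, Theorem \ref{thm2} follows. \qed

\section{Amplification}

\subsection{The amplified moment}
Let $f_0\in\mathcal B(q,\chi)$, with parameters $T$ and $\mathcal C$. We may assume that $\mathcal C$ is large. Put
\[
L=q^{1/3}+q^{1/4}T^{1/2},\qquad\delta(f_0)=\frac1L\sum_{\substack{n\leq L\\(n,q)=1}}|\lambda_{f_0}(n)|.
\]
Choose $x_n$ of modulus one with $x_n\lambda_{f_0}(n)=|\lambda_{f_0}(n)|$, and let $A_f=|\sum_{n\leq L,\,(n,q)=1}x_n\lambda_f(n)|^2$. For $(mn,q)=1$ we have
\[
\lambda_f(m)\overline{\lambda_f(n)}=\chi(m)\sum_{d\mid(m,n)}\bar\chi(d)\overline{\lambda_f(mn/d^2)}.
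\]
Theorem \ref{thm3} therefore gives
\[
\begin{split}
\sum_{f\in\mathcal B(q,\chi)}\omega_fA_f\frac{|L(1/2+i\tau,f)|^4}{L(1,\Ad f)}h(t_f)&\lle\sum_{d\leq L}\ \sum_{\substack{\ell\leq(L/d)^2\\(\ell,q)=1}}|\mathcal S(\ell)|\\
&\lle qT^2L+qTL^{3/2}+q^{1/2}TL^3\\
&\ll L^2\big(q^{5/6}T+q^{3/4}T^{3/2}\big).
\end{split}
\]
The forms excluded from \eqref{pos} contribute $O(L^2)$, by the Rankin--Selberg bound. Since $A_{f_0}=\delta(f_0)^2L^2$, positivity shows that every $f_0$ satisfies
\begin{equation}\label{amp}
L(1/2+i\tau,f_0)\lle\delta(f_0)^{-1/2}\big(q^{5/24}T^{1/4}+q^{3/16}T^{3/8}\big).
\end{equation}

\subsection{The size of the amplifier}

\begin{lemma}\label{lower}
For $0<\eta<1/3$ there is $K\geq1$ such that $\delta(f)\gg_\eta\mathcal C^{-4\eta}$ whenever $L(s,\Ad f)$ has no zero in $|s-1|\leq K/\log\mathcal C$.
\end{lemma}

\textbf{Proof.} Write $\mathcal L=\log\mathcal C$ and $r=K/\mathcal L$. Since $\delta(f)\geq1/L$, we may assume that $\mathcal L$ is large in terms of $\eta$ and $K$. Let $\rho$ run over the non-trivial zeros of the entire function $L(s,\Ad f)$ \cite{GJ}.

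The logarithm of $L(s,f\times\bar f)=\zeta(s)L(s,\Ad f)$ has non-negative coefficients. So the Hadamard factorization \cite[Theorem 5.6]{IK} gives
\[
\sum_\rho\frac r{|1+r-\rho|^2}\leq\sum_\rho\Re\frac1{1+r-\rho}\leq-\frac{\zeta'}\zeta(1+r)+O(\mathcal L)\ll\mathcal L .
\]
By hypothesis, $|1+r-\rho|\leq2|1-\rho|\leq2|1+\sigma-\rho|$ for all $\sigma>0$. Hence $\sum_\rho|1+\sigma-\rho|^{-2}\ll\mathcal L^2/K$. We now differentiate $\log L(s,f\times\bar f)$ twice and use the Hadamard factorization again. The gamma factors, the prime $q$ and the higher prime powers contribute $O(1)$, because $\vartheta<1/4$. For $0<\sigma\leq1$ we obtain
\begin{equation}\label{primes}
\sum_{p\neq q}\frac{|\lambda_f(p)|^2\log^2p}{p^{1+\sigma}}=\frac1{\sigma^2}+O\Big(\frac{\mathcal L^2}K\Big),
\end{equation}
with an absolute implied constant.

Let $\sigma=1/(\eta\mathcal L)$ and
\[
G(y)=y\big(y-\tfrac18\big)\big(\tfrac34-y\big)=-y^3+\tfrac78y^2-\tfrac3{32}y .
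\]
Applying \eqref{primes} at $\sigma$, $2\sigma$ and $3\sigma$, we find
\[
\sum_{p\neq q}\frac{|\lambda_f(p)|^2\log^2p}p\,G(p^{-\sigma})=\frac{\eta^2\mathcal L^2}{72}+O\Big(\frac{\mathcal L^2}K\Big).
\]
We have $G(p^{-\sigma})\leq1$ always, and $G(p^{-\sigma})\leq0$ unless $\mathcal C^{\eta/4}<p<\mathcal C^{3\eta}$. Let $\sum'$ denote summation over the primes $p\neq q$ in this range. If $K$ is a large multiple of $\eta^{-2}$, it follows that $\sum'|\lambda_f(p)|^2/p\gg1$.

Next consider the Rankin--Selberg square of $1\boxplus\Ad f$. Its negative logarithmic derivative has non-negative coefficients, equal to $|\lambda_f(p)|^4\log p$ at primes $p\neq q$. By the Hadamard factorization it is $O(\mathcal L)$ at $s=1+1/\mathcal L$. Hence $\sum'|\lambda_f(p)|^4/p\ll_\eta1$, and H\"older's inequality gives $\sum'|\lambda_f(p)|/p\gg_\eta1$. So there is $P\in[\mathcal C^{\eta/4},\mathcal C^{3\eta}]$ with
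\[
S:=\sum_{\substack{P/2<p\leq P\\p\neq q}}|\lambda_f(p)|\gg_\eta\frac P{\mathcal L}.
\]
Let $j=\lfloor\log L/\log P\rfloor\leq4/\eta$. Keeping only the products of $j$ distinct primes from this sum, we conclude that
\[
L\,\delta(f)\geq\frac1{j!}\big(S-2jP^\vartheta\big)^j\gg_\eta\frac{P^j}{\mathcal L^j}\geq\frac L{P\mathcal L^j}\gg_\eta L\,\mathcal C^{-4\eta}.
\]
This proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm1}}
We may assume $\varepsilon<1$. Let $K$ be as in Lemma \ref{lower} with $\eta=\varepsilon/4$. Call $f$ exceptional if $T<q^{3/2}$ and $L(s,\Ad f)$ has a zero in $|s-1|\leq K/\log\mathcal C$. If $T\geq q^{3/2}$, then $q^{1/4}T^{1/3}\leq q^{3/16}T^{3/8}$, and \eqref{main} follows from Theorem \ref{thm2}. For the other non-exceptional forms it follows from \eqref{amp} and Lemma \ref{lower}. Let $\mathcal P$ be the set of levels of exceptional forms.

To count these we use the log-free density theorem of Brumley, Thorner and Zaman \cite{BTZ} and of Humphries and Thorner \cite{HT}. Let $\pi$ run over the cuspidal representations of ${\rm GL}(n)$ over $\mathbb Q$, $n\leq3$, with central character of finite order and analytic conductor at most $Y$. Then there is an absolute constant $c$ such that
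\begin{equation}\label{density}
\sum_\pi\#\{\rho:\ L(\rho,\pi)=0,\ \Re\rho\geq1-\sigma,\ |\Im\rho|\leq1\}\ll Y^{c\sigma}\qquad(0<\sigma\leq1/4).
\end{equation}

By \cite{GJ}, $\Ad f$ is an isobaric sum of such representations, of analytic conductor $\ll(qT)^2$ and unramified outside $q$. Each constituent is ramified at $q$. If $\Ad f$ is cuspidal, this holds because $\chi$ is non-trivial. Otherwise $f$ is dihedral. Then every constituent of degree one is a non-trivial quadratic character, and a constituent of degree two has such a character as its central character. So each constituent determines $q$.

Let $X$ be large in terms of $K$, and let $f$ be exceptional of level $q\in[X,X^2]$. Some constituent of $\Ad f$ is counted by \eqref{density} with $Y\asymp X^{10}$ and $\sigma=K/\log X$. There are $O_K(1)$ such representations, so $\#(\mathcal P\cap[X,X^2])\ll_\varepsilon1$.

Finally, if $f$ is not dihedral, then $\Ad f$ is cuspidal and determines $f$ up to twist \cite[Theorem 4.1.2]{Ra}. The only twists of $f$ of level $q$ are $f$ and $f\times\bar\chi$. Hence each level carries $O_\varepsilon(1)$ non-dihedral exceptional forms. For bounded $q$ this is clear anyway, since $T<q^{3/2}$. This completes the proof of Theorem \ref{thm1}. \qed

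\begin{thebibliography}{BHM}

\bibitem[BHM]{BHM} V. Blomer, G. Harcos, P. Michel, \emph{Bounds for modular $L$-functions in the level aspect}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 697--740.

\bibitem[BK1]{BK} V. Blomer, R. Khan, \emph{Uniform subconvexity and symmetry breaking reciprocity}, J. Funct. Anal. \textbf{276} (2019), 2315--2358; arXiv:1804.01602.

\bibitem[BK2]{BK2} V. Blomer, R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. \textbf{168} (2019), 1109--1177.

\bibitem[BTZ]{BTZ} F. Brumley, J. Thorner, A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. \textbf{24} (2022), 1471--1541.

\bibitem[DI]{DI} J.-M. Deshouillers, H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem[DFI1]{DFI1} W. Duke, J. Friedlander, H. Iwaniec, \emph{Bounds for automorphic $L$-functions. II}, Invent. Math. \textbf{115} (1994), 219--239.

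\bibitem[DFI2]{DFI2} W. Duke, J. Friedlander, H. Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. \textbf{149} (2002), 489--577.

\bibitem[DK]{DK} W. Duke, E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem[GJ]{GJ} S. Gelbart, H. Jacquet, \emph{A relation between automorphic representations of ${\rm GL}(2)$ and ${\rm GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem[HT]{HT} P. Humphries, J. Thorner, \emph{Towards a ${\rm GL}_n$ variant of the Hoheisel phenomenon}, Trans. Amer. Math. Soc. \textbf{375} (2022), 1801--1824.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Fourier coefficients of cusp forms and the Riemann zeta-function}, S\'em. Th\'eor. Nombres Bordeaux (1979--80), exp. 18.

\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications \textbf{53}, 2004.

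\bibitem[Ju]{Ju} M. Jutila, \emph{The fourth moment of central values of Hecke series}, in: Number theory (Turku, 1999), de Gruyter, 2001, 167--177.

\bibitem[Pa]{Pa} A. Pascadi, \emph{Sums of Kloosterman fractions and applications}, arXiv:2611.34917.

\bibitem[PY]{PY} I. Petrow, M. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. \textbf{192} (2020), 437--486.

\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for ${\rm SL}(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

\bibitem[Ya]{Ya} L. Yang, \emph{Symmetric spectral reciprocity for ${\rm GL}(2)$ and uniform subconvexity}, arXiv:2607.04476.

\bibitem[Yo]{Yo} M. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, arXiv:2208.03358.

\end{thebibliography}

\end{document}
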